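\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Whit}{Whit}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cov}[1]{\tilde{\mathbf{#1}}}
\newcommand{\EL}{{}^{\mathsf L}}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\Into}{\hookrightarrow}
\newcommand{\Onto}{\twoheadrightarrow}

\begin{document}

\title{The L-group of a cover, from a stabilizer}
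\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70; 22E50; 22E55}

\begin{abstract}
We give a short proof of Weissman's theorem that a Brylinski--Deligne cover of a quasisplit reductive group has a well-defined, functorial L-group. The cover determines a four-term exact sequence of Galois modules, and the ``second twist'' in the L-group is the stabilizer of a character of one of its terms. Independence of choices and functoriality follow from elementary group theory. An appendix identifies this stabilizer with the fundamental group of Weissman's gerbe.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be the spectrum of a local field, of a global field, or of the integers in a nonarchimedean local field, and let $\Gamma$ be its absolute Galois group. Consider a quasisplit reductive group $\alg G$ over $S$, a degree $n$ cover $\cov G$ arising from a central extension by $\alg K_2$ \cite{BD}, and an injective character $\epsilon\colon\mu_n\Into\CC^\times$. To these data Weissman \cite{We15,We18a} attaches an L-group
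\[
\tilde G^\vee\Into\EL\tilde G\Onto\Gamma .
\]
The main result of \cite{We15} is that this extension is well-defined up to L-equivalence, with the equivalence determined up to a distinguished natural isomorphism, and that it is compatible with well-aligned homomorphisms, change of base and Levi subgroups. We give a shorter proof, in the same generality. The precise statement is Theorem \ref{Main}.

The L-group is assembled from the dual group $\tilde G^\vee$, the metaGalois group, and an extension of $\Gamma$ by the center $\tilde Z^\vee$ of $\tilde G^\vee$, called the second twist. The first two are given by formulas, which we keep. The difficulty lies in the third. In \cite{We15} it is obtained by forming a gerbe of $n^{\text{th}}$ roots of a torsor, pushing it out, passing to a gerbe of liftings, and taking a fundamental group. Each compatibility must then be followed through these steps.

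We use instead an exact sequence of $\Gamma$-modules
\[
1\to\mu_n\to A\xrightarrow{\ \partial\ }D\to\Lambda/\Lambda_{\SC}\to0 .
\]
Here $D$ is a subgroup of the second Brylinski--Deligne invariant, $A$ has a one-line presentation, and $\Lambda/\Lambda_{\SC}$ is the character group of $\tilde Z^\vee$. Extend $\epsilon$ to any character $x$ of $A$. The second twist is
\[
E_x=\{(\phi,\gamma)\in\Hom(D,\CC^\times)\rtimes\Gamma\ :\ \phi\circ\partial=\gamma x/x\}.
\]
This group is the stabilizer of $x$ in a transitive action, so another $x$ gives a conjugate group. A map of exact sequences gives a map of stabilizers, which accounts for all three compatibilities. The maximal torus of $\alg G$ acts on the sequence by maps homotopic to the identity, which gives independence of the Borel subgroup and torus. Gerbes appear only in the appendix, where we check that our L-group is Weissman's.

The closest earlier construction is the extension $E_2$ of Gan and Gao \cite[\S5.2]{GG}, which follows a letter from Weissman to Deligne. For a pinned split group it uses characters of the \emph{rational} points of $D$, and we owe to it the idea of dualizing $D$. Weissman compares $E_2$ with the gerbe in \cite{We18b}, and comments there that an extension to nonsplit groups looks difficult. The group $E_x$ is such an extension, and it needs no pinning; see Example \ref{Split}. Our group $A$ is a linear form of Weissman's Whittaker torsor, and our homotopy is his element $\delta_Q(t)^{-1}$.

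Zhao \cite{Zh} constructs dual data for a larger class of covers over any base, using higher algebra. Le and Zhao \cite[Appendix B]{LZ} compare the resulting L-group with Weissman's for split groups. Zhao's twist is a degree two morphism out of the character group of the dual center. That such a morphism can be written as a four-term sequence is Yoneda's principle, and the passage between two-term complexes and groupoids is that of \cite[Exp.~XVIII, \S1.4]{SGA4}. We use none of these results.

Our inputs are the structure theory of reductive groups, the basic formulas of \cite{BD}, the integral second invariant of \cite{We16}, and the class field theory that defines the metaGalois group. From \cite{We15} we take only definitions. Like the proofs there, ours use complex coefficients. The supplementary results of \cite{We15}, such as the tables of dual groups and the arithmetic of the metaGalois group, are not needed and are not revisited.

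\section*{Notation}

\begin{description}
\item[$S$] $\Spec F$ for a local or global field $F$, or $\Spec\OO$ for the ring of integers $\OO$ of a nonarchimedean local field $F$.
\item[$R$] A separable closure $\bar F$ if $S=\Spec F$. The integers of the maximal unramified extension of $F$ in $\bar F$ if $S=\Spec\OO$.
\item[$\Gamma$] The Galois group of $R$ over $S$.
\item[$\mu_n$] The $n^{\text{th}}$ roots of unity on $S$. We assume that there are $n$ of them and that $n$ is invertible on $S$. Thus $u\mapsto u^n$ maps $R^\times$ onto itself, with kernel $\mu_n$.
\item[$V^*$] $\Hom(V,\CC^\times)$ for a discrete abelian group $V$, with the topology of pointwise convergence. The functor $V\mapsto V^*$ is exact, since $\CC^\times$ is divisible. A character of a quotient of $V$ is regarded as a character of $V$.
\item[$g\phi$] The character $\phi\circ g^{-1}$, for $\phi\in V^*$ and an isomorphism $g\colon V\to V'$.
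\end{description}

\section{Covering groups}

\subsection{Borel pairs}

Let $\alg G$ be a quasisplit reductive group over $S$. A \emph{Borel pair} $(\alg B,\alg T)$ consists of a Borel subgroup and a maximal torus in it, both over $S$. Since $S$ is local, $\alg G(S)$ permutes the Borel pairs transitively \cite[Exp.~XXVI, 1.8 and 5.2]{SGA3}. The stabilizer of $(\alg B,\alg T)$ is $\alg T(S)$.

Fix a Borel pair. Over $R$ we have the character and cocharacter lattices $X$ and $Y$ of $\alg T$, the roots $\Phi$ and the simple roots $\Delta$. Each root group $\alg U_\alpha(R)$ is a free $R$-module of rank one. Write $U_\alpha^\times$ for its set of generators, on which $R^\times$ acts simply transitively. The group $\Gamma$ acts on all these data.

\subsection{Covers and their invariants}

A degree $n$ \emph{cover} $\cov G$ consists of the integer $n$ and a central extension $\alg K_2\Into\alg G'\Onto\alg G$ of sheaves on the big Zariski site of $S$. Because the extension is central, $\alg G(S)$ acts on $\alg G'$ by conjugation. The first invariant of the cover is a quadratic form $Q\colon Y\to\ZZ$, invariant under $\Gamma$ and the Weyl group. Put
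\[
B_Q(y,y')=Q(y+y')-Q(y)-Q(y').
\]
We adopt the convention of \cite[Assumption 3.1]{We15} that $Q$ is even-valued when $n$ is odd. By definition, the L-group of any other cover of odd degree is that of its $(n+1)$-fold Baer multiple.

The second invariant is a central extension
\[
R^\times\Into\DD\Onto Y,\qquad d\mapsto\bar d,
\]
on which $\Gamma$ acts with open stabilizers. Over a field it is obtained as follows. For a finite separable splitting field $L$ of $\alg T$, pull back $\alg T'(L(\!(\upsilon)\!))$ along $y\mapsto y(\upsilon)$ and push out by the tame symbol. Then take the union over $L$.

For a nontrivial point $e$ of $\alg U_\alpha$ over a field, let $e^-$ be the point of $\alg U_{-\alpha}$ such that $ee^-e$ normalizes $\alg T$. Root groups lift canonically to $\alg G'$; let $w(e)$ be the product of the lifts of $e$, $e^-$, $e$. Then $h_e(u)=w(ue)w(e)^{-1}$ lifts $\alpha^\vee(u)$. For $e\in U_\alpha^\times$, the class of $h_e(\upsilon)$ is an element $[e]\in\DD$ over $\alpha^\vee$.

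\begin{thm}[Brylinski--Deligne]\label{BDfacts}
Over a field, the following hold.
\begin{enumerate}
\item The commutator of $d,d'\in\DD$ is $(-1)^{B_Q(\bar d,\bar d')}$ \cite[3.11]{BD}.
\item For $u\in R^\times$ and $e\in U_\alpha^\times$, we have $[ue]=u^{-Q(\alpha^\vee)}[e]$ \cite[(11.2.1)]{BD}.
\item Conjugation by $t\in\alg T(S)$ multiplies $d\in\DD$ by the inverse of the value at $t$ of the character $B_Q(\bar d,\cdot)\in X$ \cite[(11.11.1)]{BD}.
\end{enumerate}
\end{thm}

Suppose that $S=\Spec\OO$, and let $K$ be the fraction field of $R$. Then $\DD$ is constructed functorially in \cite{We16}, and its pushout $K^\times\DD$ is the second invariant of the generic fibre, taken over $K$. The three formulas therefore remain true, once we know that the elements $[e]$ are integral.

\begin{lemma}
If $S=\Spec\OO$ and $e\in U_\alpha^\times$, then $[e]\in\DD$.
\end{lemma}
\begin{proof}
Let $\sigma$ be conjugation by $ee^-e\in\alg G(R)$. It preserves $\DD$ and fixes $K^\times$. Steinberg's relations $\sigma(h_e(u))=h_e(u^{-1})$ and $h_e(u)h_e(u')=\{u,u'\}^{Q(\alpha^\vee)}h_e(uu')$ (see \cite[\S11.1]{BD}) give $[e]\cdot\sigma[e]=\pm1$. Write $[e]=cd$ with $c\in K^\times$ and $d\in\DD$. Then $\pm c^{-2}=d\cdot\sigma d$ lies in $K^\times\cap\DD=R^\times$, so $c$ is a unit.
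\end{proof}

By their construction, $Q$, $\DD$ and $e\mapsto[e]$ are compatible with change of base, and in particular with $\Gamma$. They are also compatible with any homomorphism of covers which respects the tori and maps root groups isomorphically onto root groups.

\subsection{Well-aligned homomorphisms}\label{WA}

Define the lattice, called $Y_{Q,n}$ in \cite{We15},
\[
\Lambda=\{y\in Y: B_Q(y,Y)\subset n\ZZ\}.
\]
Let $\cov G_1$ and $\cov G_2$ be degree $n$ covers with chosen Borel pairs. A \emph{well-aligned homomorphism} is a homomorphism $\iota\colon\alg G_1\to\alg G_2$ together with an identification $\alg G_1'\cong\iota^*\alg G_2'$. One requires that $\iota$ have smooth central kernel and normal image, respect the Borel pairs, and map $\Lambda_1$ into $\Lambda_2$. In particular $Q_1=Q_2\circ\iota$.

On each geometric fibre, $\iota$ is a central quotient followed by the inclusion of a connected normal subgroup. Hence it identifies $\Delta_1$ with a union of components of the Dynkin diagram $\Delta_2$, and it matches the corresponding roots, coroots and root groups. The remaining roots in $\Delta_2$ vanish on $\iota(Y_1)$. We use the conditions on kernel and image only through these consequences, which are stable under composition.

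\section{The dual group}

This section recalls a known construction \cite{Lu,FL,Mc,Re,We14}, with proofs.

\subsection{The modified root datum}

For $\alpha\in\Phi$, write $Q(\alpha^\vee)/n=m_\alpha/n_\alpha$ in lowest terms, with $n_\alpha>0$. Put $\tilde\alpha^\vee=n_\alpha\alpha^\vee$ and $\tilde\alpha=\alpha/n_\alpha$. Invariance of $B_Q$ under the reflection $s_\alpha$ gives $B_Q(\alpha^\vee,y)=-B_Q(\alpha^\vee,y)+2Q(\alpha^\vee)\langle\alpha,y\rangle$. Therefore
\begin{equation}\label{Refl}
n^{-1}B_Q(\alpha^\vee,y)=\frac{m_\alpha}{n_\alpha}\langle\alpha,y\rangle\qquad(y\in Y).
\end{equation}

\begin{proposition}
The elements $\tilde\alpha^\vee$ and $\tilde\alpha$ are the roots and coroots of a reduced root datum with character lattice $\Lambda$. The $\tilde\alpha^\vee$ with $\alpha\in\Delta$ form a base.
\end{proposition}
\begin{proof}
By \eqref{Refl}, $\tilde\alpha^\vee$ lies in $\Lambda$, and $n_\alpha$ divides $\langle\alpha,y\rangle$ for $y\in\Lambda$. We have $\langle\tilde\alpha,\tilde\alpha^\vee\rangle=2$, and the associated reflection is $s_\alpha$. It permutes the $\tilde\beta^\vee$ and the $\tilde\beta$, because $\beta\mapsto n_\beta$ is Weyl-invariant. Rescaling by positive numbers changes neither reducedness nor the Weyl chambers.
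\end{proof}

The \emph{dual group} is the pinned reductive group over $\ZZ$ with this based root datum, and $\tilde G^\vee$ denotes its complex points. The group $\Gamma$ acts on it by pinned automorphisms, through a finite quotient. If $\Lambda_{\SC}$ is the span of the $\tilde\alpha^\vee$, then the maximal torus and center of $\tilde G^\vee$ are
\[
\tilde T^\vee=\Lambda^*,\qquad\tilde Z^\vee=(\Lambda/\Lambda_{\SC})^* .
\]
Borel pairs are conjugate, and $\alg T(S)$ acts trivially on the root datum. So the dual groups for different Borel pairs are canonically isomorphic, and we identify them.

The function $y\mapsto\exp(2\pi iQ(y)/n)$ is a $\Gamma$-invariant character of $\Lambda$. Its square is trivial because $2Q(y)=B_Q(y,y)$, and it kills $\Lambda_{\SC}$ because $Q(\tilde\alpha^\vee)=n\,n_\alpha m_\alpha$. Let $\tau_Q\colon\{\pm1\}\to\tilde Z^\vee$ send $-1$ to this character. If $n$ is odd, then $\tau_Q$ is trivial.

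\subsection{Well-aligned functoriality}

\begin{proposition}\label{DualMap}
A well-aligned homomorphism $\iota$ induces a $\Gamma$-equivariant homomorphism $\iota^\vee\colon\tilde G_2^\vee\to\tilde G_1^\vee$, defined over $\ZZ$ and equal to $\theta\mapsto\theta\circ\iota$ on $\tilde T_2^\vee$. It maps $\tilde Z_2^\vee$ into $\tilde Z_1^\vee$, carries $\tau_{Q_2}$ to $\tau_{Q_1}$, and is compatible with composition.
\end{proposition}
\begin{proof}
Let $\tilde G^\vee_{\SC}$ be the simply connected cover of the derived group, with maximal torus $\tilde T^\vee_{\SC}$. Then $\tilde G^\vee=(\tilde G^\vee_{\SC}\rtimes\tilde T^\vee)/\tilde T^\vee_{\SC}$, and likewise over $\ZZ$. The inclusion $\Delta_1\subset\Delta_2$ preserves the $n_\alpha$, so $\tilde G^\vee_{1,\SC}$ is a pinned direct factor of $\tilde G^\vee_{2,\SC}$.

Combine the projection onto this factor with the stated map of tori. Together they respect the semidirect products, since $\iota$ matches the $\tilde\alpha^\vee$ for $\alpha\in\Delta_1$. They agree on $\tilde T^\vee_{2,\SC}$, since for $\alpha\in\Delta_2$ the form $\tilde\alpha\circ\iota$ is $\tilde\alpha$ if $\alpha\in\Delta_1$ and zero otherwise. This defines $\iota^\vee$. Its properties follow from the definition and from $Q_1=Q_2\circ\iota$.
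\end{proof}

\section{The exact sequence associated to a cover}

\subsection{The sequence}

Let $D$ be the preimage of $\Lambda$ in $\DD$. On $\Lambda$ the form $B_Q$ is even, because either $n$ or $Q$ is even. So $D$ is abelian, by Theorem \ref{BDfacts}(1).

\begin{definition}\label{DefA}
Let $A$ be the abelian group generated by the group $R^\times$ and by symbols $\langle e\rangle$, for $\alpha\in\Delta$ and $e\in U_\alpha^\times$, subject to
\[
\langle ue\rangle=u^{-m_\alpha}\langle e\rangle\qquad(u\in R^\times).
\]
Define $\partial\colon A\to D$ by $\partial(u)=u^n$ and $\partial\langle e\rangle=[e]^{n_\alpha}$.
\end{definition}

The map $\partial$ respects the relations, by Theorem \ref{BDfacts}(2) and the equality $n_\alpha Q(\alpha^\vee)=nm_\alpha$. With $\gamma\langle e\rangle=\langle\gamma e\rangle$, it is a map of discrete $\Gamma$-modules.

\begin{lemma}\label{Exact}
There are splittings $A=R^\times\times\Lambda_{\SC}$ and $D=R^\times\times\Lambda$ in which $\partial(u,y)=(u^n,y)$. An open subgroup of $\Gamma$ fixes both lattice factors pointwise. In particular, the following sequence of $\Gamma$-modules is exact:
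\begin{equation}\label{Four}
1\to\mu_n\to A\xrightarrow{\ \partial\ }D\to\Lambda/\Lambda_{\SC}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Choose one $e_\alpha\in U_\alpha^\times$ for each $\alpha\in\Delta$. Then $A$ is the product of $R^\times$ and the free abelian group on the $\langle e_\alpha\rangle$. So $\langle e_\alpha\rangle\mapsto\tilde\alpha^\vee$ identifies $A/R^\times$ with $\Lambda_{\SC}$. Since $\Lambda$ is free, we may split $D$ and write $\partial\langle e_\alpha\rangle=(v_\alpha^n,\tilde\alpha^\vee)$ with $v_\alpha\in R^\times$. Split $A$ by the elements $v_\alpha^{-1}\langle e_\alpha\rangle$. The two lattice factors are finitely generated, so an open subgroup fixes them.
\end{proof}

\begin{remark}\label{Sign}
A later normalization \cite[\S1.1]{We18b} multiplies $[e]^{n_\alpha}$ by the sign $(-1)^{Q(\alpha^\vee)n_\alpha(n_\alpha-1)/2}$. To obtain that version of the L-group, insert the same sign in $\partial\langle e\rangle$. No proof below changes.
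\end{remark}

\subsection{The second twist}

Let $P$ be the set of characters of $A$ which restrict to $\epsilon$ on $\mu_n$. Since $\Gamma$ fixes $\mu_n$, the topological group $D^*\rtimes\Gamma$ acts on $P$ by
\[
(\phi,\gamma)\star x=\gamma x/(\phi\circ\partial).
\]

\begin{definition}
The \emph{second twist} at $x\in P$ is the stabilizer
\[
E_x=\{(\phi,\gamma)\in D^*\rtimes\Gamma:\phi\circ\partial=\gamma x/x\}.
\]
\end{definition}

\begin{proposition}\label{Twist}
The set $P$ is nonempty, and $D^*$ acts on it transitively with stabilizer $\tilde Z^\vee$. For each $x\in P$ there is an extension of locally compact groups
\[
\tilde Z^\vee\Into E_x\Onto\Gamma,
\]
with a continuous section over an open subgroup. Conjugation by $\phi\in D^*$ is an isomorphism of extensions $\Int(\phi)\colon E_x\to E_{\phi\star x}$.
\end{proposition}
\begin{proof}
The dual of \eqref{Four} is the exact sequence
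\[
1\to\tilde Z^\vee\to D^*\to A^*\to\mu_n^*\to1,
\]
and $P$ is the fibre over $\epsilon$. This proves the first assertion. Transitivity of $D^*$ shows that $E_x$ maps onto $\Gamma$, and the last assertion holds for any stabilizer.

For $\gamma$ in the open subgroup $\Gamma'$ of Lemma \ref{Exact}, define $\phi_\gamma\in D^*$ by $\phi_\gamma(u^n,y)=x(\gamma^{-1}u/u)$. Then $(\phi_\gamma,\gamma)\in E_x$, and each value of $\phi_\gamma$ is locally constant in $\gamma$. So this section is continuous, and the preimage of $\Gamma'$ in $E_x$ is homeomorphic to $\tilde Z^\vee\times\Gamma'$.
\end{proof}

\begin{example}\label{Split}
Let $\alg G$ be split over a field $F$, with an $F$-rational pinning $(e_\alpha)$. By Hilbert's Theorem 90, $D^\Gamma$ is an extension of $\Lambda$ by $F^\times$. If $(\phi,\gamma)\in E_x$, then
\[
\phi(\partial\langle e_\alpha\rangle)=1,\qquad
\phi(a)=\epsilon\bigl(\gamma^{-1}\sqrt[n]{a}\big/\sqrt[n]{a}\bigr)\quad(a\in F^\times).
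\]
With the sign of Remark \ref{Sign}, these conditions on a character of $D^\Gamma$ define the extension $E_2$ of \cite[\S2.1]{We18b}. Restriction to $D^\Gamma$ is thus a map of extensions $E_x\to E_2$, hence an isomorphism.
\end{example}

\subsection{Functoriality}

\begin{lemma}\label{Func}
Consider two sequences \eqref{Four}, indexed by $1$ and $2$, and a continuous homomorphism $\rho\colon\Gamma_2\to\Gamma_1$. Let $\iota\colon A_1\to A_2$ and $\iota\colon D_1\to D_2$ be $\Gamma_2$-equivariant homomorphisms which commute with $\partial$ and induce the identity on $\mu_n$. For $x\in P_2$, the formula
\[
\iota^*(\phi,\gamma)=(\phi\circ\iota,\rho(\gamma))
\]
defines a continuous homomorphism $E_x\to E_{x\circ\iota}$. It is compatible with composition, and $\iota^*\circ\Int(\phi)=\Int(\phi\circ\iota)\circ\iota^*$.
\end{lemma}
\begin{proof}
The formula defines a continuous homomorphism $D_2^*\rtimes\Gamma_2\to D_1^*\rtimes\Gamma_1$, with respect to which $x\mapsto x\circ\iota$ is an equivariant map $P_2\to P_1$.
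\end{proof}

\subsection{Well-definedness}\label{WD}

We now let the Borel pair vary. A \emph{base point} is a triple $b=(\alg B,\alg T,x)$, where $x$ lies in the set $P$ attached to the Borel pair $(\alg B,\alg T)$. If $g\in\alg G(S)$ conjugates $(\alg B,\alg T)$ to another pair, it carries \eqref{Four} isomorphically to the sequence for that pair.

Let $b$ and $b'$ be base points, with characters $x$ and $x'$. A \emph{path} from $b$ to $b'$ is a pair $p=(\phi,g)$. Here $g\in\alg G(S)$ conjugates the first Borel pair to the second, $\phi$ is a character of the group $D$ for the second pair, and $\phi\star gx=x'$. Paths compose by the rule
\[
(\phi',g')(\phi,g)=(\phi'\cdot g'\phi,\ g'g).
\]
They form a groupoid, which is connected by Proposition \ref{Twist} and the conjugacy of Borel pairs. Each path gives an isomorphism of extensions, compatibly with composition:
\[
p_*\colon E_x\to E_{x'},\qquad(\chi,\gamma)\mapsto\phi\,(g\chi,\gamma)\,\phi^{-1}.
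\]

\begin{proposition}\label{Loops}
There are canonical homomorphisms $\zeta\colon\Aut(b)\to\tilde Z^\vee$ such that $\ell_*=\Int(\zeta(\ell))$ and $\zeta(p\ell p^{-1})=\zeta(\ell)$, for every loop $\ell$ at $b$ and every path $p$ starting at $b$.
\end{proposition}
\begin{proof}
For $y\in\Lambda$, put $\delta(y)=n^{-1}B_Q(y,\cdot)\in X$. For $t\in\alg T(S)$, define
\[
k_t\colon D\to R^\times\subset A,\qquad k_t(d)=\delta(\bar d)(t)^{-1}.
\]
This homomorphism is $\Gamma$-equivariant, factors through $\Lambda$, and is multiplicative in $t$. It is a homotopy between conjugation by $t$ and the identity:
\begin{equation}\label{Homotopy}
t(d)=d\cdot\partial(k_t(d))\quad(d\in D),\qquad t(a)=a\cdot k_t(\partial a)\quad(a\in A).
\end{equation}
The first formula is Theorem \ref{BDfacts}(3). The second is clear for $a\in R^\times$. For $a=\langle e\rangle$, the left side is $\langle\alpha(t)e\rangle=\alpha(t)^{-m_\alpha}\langle e\rangle$. So is the right side, because $\delta(\tilde\alpha^\vee)=m_\alpha\alpha$ by \eqref{Refl}.

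Put $\kappa_t=x\circ k_t\in\Lambda^*\subset D^*$. Applying characters to \eqref{Homotopy} for $t^{-1}$ gives
\begin{equation}\label{DualHomotopy}
t\chi=\chi/(\chi\circ\partial\circ k_t)\quad(\chi\in D^*),\qquad tx=\kappa_t\star x .
\end{equation}
A loop at $b$ is a pair $\ell=(\phi,t)$ with $t\in\alg T(S)$ and $x=\phi\star tx=(\phi\kappa_t)\star x$. We may therefore define
\[
\zeta(\ell)=\phi\kappa_t\in\tilde Z^\vee .
\]
In particular $\phi$ lies in $\Lambda^*$, on which $\alg T(S)$ acts trivially. So loops multiply componentwise, and $\zeta$ is a homomorphism.

If $(\chi,\gamma)\in E_x$, then $\chi\circ\partial\circ k_t=(\gamma x/x)\circ k_t=\gamma\kappa_t/\kappa_t$. By \eqref{DualHomotopy},
\[
(t\chi,\gamma)=(\chi\cdot\kappa_t/\gamma\kappa_t,\ \gamma)=\kappa_t\,(\chi,\gamma)\,\kappa_t^{-1}.
\]
Hence $\ell_*=\Int(\phi\kappa_t)$.

It remains to conjugate $\ell$ by a path. For a path $(1,g)$, invariance of $\zeta$ is transport of structure. For a path $(\chi,1)$, put $\lambda=\chi\circ\partial\circ k_t$. By \eqref{DualHomotopy}, the conjugate loop is $(\phi\lambda,t)$. It is based at $x/(\chi\circ\partial)$, where $\kappa_t$ is replaced by $\kappa_t/\lambda$. So $\zeta$ is unchanged. Every path is a composite of these two kinds.
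\end{proof}

\section{The metaGalois group}\label{Meta}

We recall from \cite[\S4.1]{We15} the definition of a central extension of profinite groups
\[
\{\pm1\}\Into\tilde\Gamma\Onto\Gamma .
\]
It enters the L-group only through its pushout by $\tau_Q$. For odd $n$ that pushout is canonically trivial, and we simply take $\tilde\Gamma=\Gamma\times\{\pm1\}$. Suppose then that $n$ is even, so that $2$ is invertible on $S$.

Over a local field, the quadratic Hilbert symbol is a symmetric bimultiplicative cocycle on $F^\times/F^{\times2}$. It defines a commutative extension of that group by $\{\pm1\}$, and $\tilde\Gamma_F$ is the pullback under the reciprocity map.

Over $\OO$, the symbol is trivial on pairs of units. So $\gamma\mapsto(\gamma,1)$ embeds the inertia group in $\tilde\Gamma_F$. The image is normal, because $\tilde\Gamma_F$ is pulled back from a commutative extension. The quotient is $\tilde\Gamma_\OO$.

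Over a global field, the product of the local symbols defines a commutative extension of $\mathbb A^\times/\mathbb A^{\times2}$. By Hilbert reciprocity, the elements $(a,1)$ with $a\in F^\times$ form a subgroup. Divide by it, and pull back under the reciprocity map to obtain $\tilde\Gamma_F$.

These definitions supply maps of extensions $\tilde\Gamma_F\to\tilde\Gamma_\OO$ and, for a place $v$ of a global field and an embedding $\bar F\Into\bar F_v$, maps $\tilde\Gamma_{F_v}\to\tilde\Gamma_F$.

\section{The L-group}

\subsection{The definition}

In the terminology of \cite[\S5.1]{We15}, an \emph{L-group} is a locally compact extension of $\Gamma$ by a complex linear algebraic group, on which it acts by algebraic automorphisms. An \emph{L-morphism} is a continuous homomorphism over $\Gamma$ which is algebraic on the kernels, and an \emph{L-equivalence} is an invertible one. A \emph{natural isomorphism} from $\rho$ to $\rho'$ is an element $z$, central in the kernel of the target, with $\rho'=\Int(z)\circ\rho$.

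\begin{definition}
The L-group of $\cov G$ at the base point $b=(\alg B,\alg T,x)$ is
\begin{equation}\label{LDef}
\EL\tilde G_b=\frac{\tilde G^\vee\rtimes(E_x\times_\Gamma\tilde\Gamma)}{\{(z^{-1}\tau_Q(c),\,z,\,c):z\in\tilde Z^\vee,\ c=\pm1\}},
\end{equation}
where the fibre product acts on $\tilde G^\vee$ through $\Gamma$.
\end{definition}

The denominator is a closed normal subgroup. In words, we form the Baer sum of $E_x$ and $(\tau_Q)_*\tilde\Gamma$, and push it out to $\tilde G^\vee$. This is the recipe of \cite[\S5.4]{We15}, with $E_x$ in place of the fundamental group of the gerbe.

\subsection{The main theorem}

\begin{thm}\label{Main}
Let $\cov G$ be a degree $n$ cover of a quasisplit reductive group over $S$, and fix $\epsilon\colon\mu_n\Into\CC^\times$. For every base point $b$, formula \eqref{LDef} defines an L-group $\tilde G^\vee\Into\EL\tilde G_b\Onto\Gamma$. These L-groups have the following properties.
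\begin{enumerate}
\item \emph{Well-definedness.} Any two base points are joined by a path. Each path $p\colon b\to b'$ gives an L-equivalence $\EL p\colon\EL\tilde G_b\to\EL\tilde G_{b'}$, which is the identity on $\tilde G^\vee$, and $\EL(p'p)=\EL p'\circ\EL p$. Two paths $p,q\colon b\to b'$ give a distinguished natural isomorphism $z(q,p)$ from $\EL p$ to $\EL q$. Whenever the terms are defined,
\[
z(r,q)\,z(q,p)=z(r,p),\qquad z(q'q,p'p)=z(q',p')\,z(q,p).
\]
\item \emph{Well-aligned functoriality.} A well-aligned homomorphism $\iota\colon\cov G_1\to\cov G_2$ sends each base point $b_2$ over the given Borel pair to a base point $b_1$. It induces an L-morphism $\EL\tilde G_{2,b_2}\to\EL\tilde G_{1,b_1}$ extending $\iota^\vee$, compatibly with composition.
\item \emph{Change of base.} Let $S_0\to S$ be $\Spec F_v\to\Spec F$ or $\Spec F\to\Spec\OO$, and fix a compatible embedding $R\Into R_0$. The L-group of the cover over $S_0$ is the pullback of $\EL\tilde G$ along $\Gamma_0\to\Gamma$.
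\item \emph{Parabolic subgroups.} Let $\alg M\supset\alg T$ be a Levi factor of a parabolic subgroup over $S$ containing $\alg B$. The Levi embedding $\tilde M^\vee\subset\tilde G^\vee$ extends to an injective L-morphism $\EL\tilde M\Into\EL\tilde G$, well-defined up to conjugation by the center $\tilde Z_M^\vee$ of $\tilde M^\vee$.
\item \emph{Agreement.} The L-group of \cite{We15} is L-equivalent to $\EL\tilde G_b$, compatibly with \textup{(1)--(4)}.
\end{enumerate}
\end{thm}

Part (1) is the precise meaning of ``well-defined up to L-equivalence, the equivalence being unique up to unique natural isomorphism.''

\begin{proof}
Both $E_x$ and $\tilde\Gamma$ are locally compact and have continuous local sections over $\Gamma$. So \eqref{LDef} is a locally compact extension of $\Gamma$ by $\tilde G^\vee$, again with continuous local sections. Its elements act on $\tilde G^\vee$ by products of inner and pinned automorphisms. Thus it is an L-group. Compatible homomorphisms of dual groups, second twists and metaGalois groups induce a homomorphism of the quotients \eqref{LDef}, and we use this in each part.

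(1) Define $\EL p$ by $p_*$ on $E_x$ and by the identity on $\tilde G^\vee$ and $\tilde\Gamma$. Put $z(q,p)=\zeta(qp^{-1})$. Proposition \ref{Loops} gives $\EL q=\Int(z(q,p))\circ\EL p$. The first identity holds because $\zeta$ is a homomorphism. The second follows by applying $\zeta$ to
\[
(q'q)(p'p)^{-1}=\bigl(q'(qp^{-1})q'^{-1}\bigr)\,(q'p'^{-1}).
\]

(2) By \S\ref{WA}, $\iota$ induces a map $D_1\to D_2$ with $\iota[e]=[\iota e]$, and it preserves $m_\alpha$ and $n_\alpha$. So $u\mapsto u$ and $\langle e\rangle\mapsto\langle\iota e\rangle$ define a map $A_1\to A_2$ commuting with $\partial$. Take $x_1=x_2\circ\iota$. Lemma \ref{Func} gives $\iota^*\colon E_{x_2}\to E_{x_1}$. On $\tilde Z_2^\vee$ this agrees with the map $\iota^\vee$ of Proposition \ref{DualMap}, and both maps respect composition.

If $x_1$ and $x_2$ are instead fixed in advance, use $\Int(\phi)\circ\iota^*$, where $\phi\star(x_2\circ\iota)=x_1$. By Lemma \ref{Func}, such pairs $(\phi,\iota)$ compose associatively. Two choices of $\phi$ differ by a unique element of $\tilde Z_1^\vee$, which is a natural isomorphism. This is the weak functoriality of \cite{We15}.

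(3) Use one Borel pair over both bases. The root data are then equal, and $R\Into R_0$ induces $\Gamma_0$-equivariant maps $A\to A_0$ and $D\to D_0$. Let $x$ be the restriction of a character $x_0\in P_0$. Lemma \ref{Func} gives a map $E_{x_0}\to E_x$ over $\Gamma_0\to\Gamma$, which is the identity on $\tilde Z^\vee$. Combine it with the map $\tilde\Gamma_0\to\tilde\Gamma$ of \S\ref{Meta}. The resulting map of extensions is the identity on $\tilde G^\vee$, so it identifies its source with the pullback.

(4) The covers $\cov M$ and $\cov G$ have the same $\Lambda$, $D$ and $\tau_Q$. The simple roots of $\alg M$ form a subset of $\Delta$, so $\tilde M^\vee$ is a standard Levi subgroup of $\tilde G^\vee$, and $A_M\subset A$. Let $x_M$ be the restriction of $x$. Then $E_x\subset E_{x_M}$ by Lemma \ref{Func}. Consider the image of $\tilde M^\vee\rtimes(E_x\times_\Gamma\tilde\Gamma)$ in $\EL\tilde G_b$. It maps to the L-group of $\cov M$ at $x_M$, by a map which is the identity on $\tilde M^\vee$ and on $\Gamma$. This map is an L-equivalence, and its inverse is the embedding we want.

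The maps in (3) and (4) commute with $\Int(\phi)$, by Lemma \ref{Func}. By transport of structure, they commute with conjugation by $\alg G(S)$ and by $\alg M(S)$, respectively. So they do not depend on the base points, in the sense of (1). For $\cov M$, the natural isomorphisms of (1) lie in $\tilde Z_M^\vee$, which is the ambiguity stated in (4).

(5) The dual group, $\tau_Q$, the pushout of $\tilde\Gamma$ and the recipe \eqref{LDef} are those of \cite{We15}. The second twists are identified in Theorem \ref{Compare} and \S\ref{CompareMaps}.
\end{proof}

\appendix

\section{Comparison with the gerbe}

This appendix serves only to prove Theorem \ref{Main}(5). A fundamental group is computed from the fibre of a gerbe at a geometric point. So, as in \cite{We18b}, we work over $R$ and keep track of the action of $\Gamma$.

\subsection{Weissman's definition}

For a lattice $L$ and an abelian extension $N$ of $L$ by $R^\times$, let $\Spl(N)$ be the $\Hom(L,R^\times)$-torsor of splittings. An \emph{$n^{\text{th}}$ root} of $\Spl(N)$ is a $\Hom(L,R^\times)$-torsor $H$ with a map $H\to\Spl(N)$ that is equivariant for the $n^{\text{th}}$ power. An \emph{$\epsilon$-arrow} between two roots is a symbol $f\wedge\theta$, where $f$ is an isomorphism of roots and $\theta\in L^*$, modulo the relation
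\[
(\xi\cdot f)\wedge\theta=f\wedge\bigl((\epsilon\circ\xi)\cdot\theta\bigr)\qquad(\xi\in\Hom(L,\mu_n)).
\]

Let $D_{\SC}\subset D$ be the preimage of $\Lambda_{\SC}$. The Whittaker torsor $\Whit$ consists of the nondegenerate additive characters $\eta$ of the unipotent radical of $\alg B$. We identify it with $\prod_{\alpha\in\Delta}U_\alpha^\times$ by the condition $\eta(e_\alpha)=1$. Then $\Hom(\Lambda_{\SC},R^\times)=\prod_\alpha R^\times$ acts by scaling the $e_\alpha$. Let $\mu$ be the endomorphism $(u_\alpha)\mapsto(u_\alpha^{-m_\alpha})$ of this group. Sending $(e_\alpha)$ to the splitting $\tilde\alpha^\vee\mapsto[e_\alpha]^{n_\alpha}$ makes the pushout $\mu_*\Whit$ an $n^{\text{th}}$ root of $\Spl(D_{\SC})$.

An object $\mathbf z$ of the gerbe $\mathsf E_\epsilon(\cov G)$ of \cite[\S\S3.1--3.3]{We15} is an $n^{\text{th}}$ root of $\Spl(D)$, together with an $\epsilon$-arrow $j$ from the induced root of $\Spl(D_{\SC})$ to $\mu_*\Whit$. Morphisms are $\epsilon$-arrows compatible with $j$. The group $\Gamma$ acts by transport of structure, and
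\[
\pi_1(\mathbf z)=\{(q,\gamma): q\in\Hom(\mathbf z,{}^\gamma\mathbf z)\},\qquad
(q_1,\gamma_1)(q_2,\gamma_2)=({}^{\gamma_1}q_2\circ q_1,\ \gamma_1\gamma_2).
\]
The object $\mathbf z$ descends to a finite \'etale cover of $S$. Its descent datum is a section over an open subgroup of $\Gamma$, and this section defines the topology.

These are the conventions made explicit in \cite[\S1.2]{We18b}. If the pullback $\gamma^*$ of \cite[\S A.4]{We15} is read as transport by $\gamma^{-1}$, one gets the Baer inverse of this extension. For that reading, use $\epsilon^{-1}$ in the definition of $P$: the isomorphism $E_x\to E_{1/x}$ given by $(\phi,\gamma)\mapsto(\phi^{-1},\gamma)$ inverts $\tilde Z^\vee$.

\subsection{From torsors to characters}

The functor $\Spl$ is an equivalence from extensions to torsors, since both groupoids are connected with automorphism group $\Hom(L,R^\times)$. It commutes with restriction to sublattices and with pushout by the $n^{\text{th}}$ power. By the relations defining $A$, the rule
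\[
(e_\alpha)\mapsto(\tilde\alpha^\vee\mapsto\langle e_\alpha\rangle)
\]
identifies $\mu_*\Whit$ with $\Spl(A)$. The map to $\Spl(D_{\SC})$ becomes composition with $\partial$.

Write $j^{-1}=i\wedge s$. An object $\mathbf z$ is then given by a character $s\in\Lambda_{\SC}^*$ and a factorization of $\partial$,
\[
A\xrightarrow{\ i\ }N\xrightarrow{\ \nu\ }D,
\]
through an abelian extension $N$ of $\Lambda$ by $R^\times$. Here $i$ is the identity on $R^\times$ and lies over $\Lambda_{\SC}\subset\Lambda$, while $\nu$ is the $n^{\text{th}}$ power on $R^\times$ and lies over the identity of $\Lambda$. Objects exist by Lemma \ref{Exact}. A morphism $\mathbf z\to\mathbf z'$ is a symbol $f\wedge\theta$, with $f\colon N\to N'$ an isomorphism of extensions and $\theta\in\Lambda^*$, such that $\nu'\circ f=\nu$ and
\begin{equation}\label{Mor}
(f\circ i)\wedge(s\cdot\theta|_{\Lambda_{\SC}})=i'\wedge s'.
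\end{equation}

A \emph{marking} of $\mathbf z$ is a character $\psi\in N^*$ extending $\epsilon$. The map $\nu$ is surjective with kernel $\mu_n$. So for marked objects we may define $x\in P$ and $\Theta(f\wedge\theta)\in D^*$ by
\begin{equation}\label{Theta}
x=(\psi\circ i)\cdot s,\qquad\Theta(f\wedge\theta)\circ\nu=\frac{\psi'\circ f}{\psi}\cdot\theta .
\end{equation}
Both formulas respect the relation on the symbols $\wedge$, because markings extend $\epsilon$. Both commute with the action of $\Gamma$ on marked objects. Moreover $\Theta$ turns composition into multiplication.

\begin{thm}\label{Compare}
For marked objects $\mathbf z$ and $\mathbf z'$, the map $\Theta$ is a bijection from $\Hom(\mathbf z,\mathbf z')$ onto $\{\phi\in D^*:\phi\circ\partial=x'/x\}$. The map $(q,\gamma)\mapsto(\Theta(q),\gamma)$ is an isomorphism $\pi_1(\mathbf z)\to E_x$ of topological extensions of $\Gamma$ by $\tilde Z^\vee$.
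\end{thm}
\begin{proof}
Since $\Lambda$ is free and $\nu'$ is surjective, there is an isomorphism of extensions $f$ with $\nu'\circ f=\nu$. It is unique up to $\Hom(\Lambda,\mu_n)$. Fix it. Then every $\epsilon$-arrow equals $f\wedge\theta$ for exactly one $\theta\in\Lambda^*$. By \eqref{Theta}, these $\theta$ correspond bijectively to the $\phi\in D^*$ for which $\phi\circ\partial=x'/x$ holds on $R^\times$.

Write $f\circ i=\xi\cdot i'$ with $\xi\in\Hom(\Lambda_{\SC},\mu_n)$. For $\phi=\Theta(f\wedge\theta)$, composing \eqref{Theta} with $i$ gives
\[
\phi\circ\partial=\frac{x'}{x}\cdot\frac{(\epsilon\circ\xi)\cdot s\cdot\theta|_{\Lambda_{\SC}}}{s'} .
\]
The last factor is trivial exactly when \eqref{Mor} holds. This proves the first assertion.

Now take $\mathbf z'={}^\gamma\mathbf z$ with the transported marking, so that $x'=\gamma x$. We obtain a bijection $\pi_1(\mathbf z)\to E_x$ over $\Gamma$. It is a homomorphism because $\Theta({}^{\gamma_1}q_2\circ q_1)=\Theta(q_1)\cdot\gamma_1\Theta(q_2)$. It is the identity on $\tilde Z^\vee$ because $\Theta(1\wedge z)=z$.

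Finally, on a small enough open subgroup of $\Gamma$, the descent datum of $\mathbf z$ is an action on $N$ with open stabilizers. The image under $\Theta$ of the corresponding section is $\gamma\mapsto\gamma\psi/\psi$, which is continuous. So the bijection is a homeomorphism.
\end{proof}

\subsection{Compatibilities}\label{CompareMaps}

A morphism $r\colon\mathbf z\to\mathbf z'$ changes the base point of the fundamental group by $q\mapsto{}^\gamma r\circ q\circ r^{-1}$. Under $\Theta$ this becomes $\Int(\Theta(r)^{-1})$, the isomorphism attached to the path $(\Theta(r)^{-1},1)$. A change of marking is the case where $r$ is the identity.

Each functor of gerbes in \cite[\S\S3.4--3.7]{We15} has a simple description on the data $(N,\nu,i,s)$. For a well-aligned homomorphism, including conjugation by $g\in\alg G(S)$, it pulls $N$ back along $\Lambda_1\to\Lambda_2$ and restricts $i$ and $s$. For a Levi subgroup, it keeps $N$ and restricts $i$ and $s$. For a change of base, it pushes $N$ out along $R^\times\to R_0^\times$. In each case there is a homomorphism between the two groups $N$ that commutes with $i$ and $\nu$. Pull the marking back along it. Then \eqref{Theta} shows that $x$ and $\Theta$ are pulled back as well, so the induced map of fundamental groups is the map $\iota^*$ of Lemma \ref{Func}.

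Lastly, the natural isomorphism of \cite[\S3.5]{We15}, between conjugation by $t\in\alg T(S)$ and the identity, is translation of the root by $\delta_Q(t)^{-1}$. On $N$ this is the map $v\mapsto v\cdot k_t(\nu(v))$. By \eqref{Theta}, its image under $\Theta$ is $x\circ k_t$, which is the element $\kappa_t$ in the proof of Proposition \ref{Loops}. So the distinguished natural isomorphisms also correspond. This completes the proof of Theorem \ref{Main}(5).

\end{document}
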